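\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The $L^1$ endpoint of a random ergodic theorem due to Lacey, Petersen, Rudolph and Wierdl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the pointwise ergodic theorem holds in $L^1$, for all measure preserving systems at once, along almost every trajectory of an integer random walk with finite nonzero mean. This settles the case $p=1$ of a theorem of M.~Lacey, K.~Petersen, D.~Rudolph and M.~Wierdl~\cite{LPRW}, which required $p>1$ and a finite variance.
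\end{abstract}

\section{Introduction}
Let $X,X_1,X_2,\dots$ be independent, identically distributed, integer valued random variables, and let $S_0=0$, $S_n=X_1+\dots+X_n$. By a \emph{system} we mean a $\sigma$-finite measure space $(Y,m)$ with an invertible measure preserving map $T$. We write
$$
A_Nf(y)=\frac1N\sum_{n=0}^{N-1}f(T^{S_n}y),\qquad M_Nf(y)=\frac1N\sum_{n=0}^{N-1}f(T^ny).
$$
A trajectory $(S_n)$ is \emph{$L^p$-good} if $A_Nf$ converges a.e.\ for every system with $m(Y)=1$ and every $f\in L^p(Y)$. Thus the system and the function may be chosen after the trajectory is known. In 1994, Lacey, Petersen, Rudolph and Wierdl \cite{LPRW} established the following pair of results.

\begin{theorem}\label{t:old1}
If $\E X^2<\infty$ and $\E X\ne0$, then almost surely $(S_n)$ is $L^p$-good for every $1<p<\infty$.
\end{theorem}

\begin{theorem}\label{t:old2}
If $0<\E X^2<\infty$ and $\E X=0$, then almost surely $(S_n)$ is not $L^p$-good for any $1<p<\infty$.
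\end{theorem}

These theorems leave several questions unanswered:
\begin{itemize}
\item[\bf(i)] Is Theorem \ref{t:old1} true for $p=1$, the exponent of Birkhoff's theorem?
\item[\bf(ii)] If so, is a first moment enough?
\item[\bf(iii)] Can $A_Nf$ be compared quantitatively with $M_Nf$ when $f$ is only integrable?
\item[\bf(iv)] Could one use a moment of order less than one, or steps that are only stationary?
\end{itemize}
An $L^1$ theorem does not follow from the $L^p$ theory. The squares are $L^p$-good for all $p>1$ by Bourgain \cite{Bo}, but they are not $L^1$-good by Buczolich and Mauldin \cite{BM}. Positive results in $L^1$ were obtained by Urban and Zienkiewicz \cite{UZ} for certain deterministic sequences, and by LaVictoire \cite{LaV} for random sets whose elements are selected independently; see also \cite{Ch2,KS,BCK}. For a random walk the weights are the local times. In general they are unbounded and dependent, and a single long backward step makes the walk cover a whole interval again. To our knowledge, Question {\bf(i)} has remained open even for finite variance.

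The main theorem of this paper answers Questions {\bf(i)} and {\bf(ii)} affirmatively.

\begin{theorem}\label{t:main}
Assume that $\E|X|<\infty$ and $\E X\ne0$. Let $d\Z$ be the group generated by the support of $X$, where $d$ has the sign of $\E X$. Then, almost surely, there is a finite constant $C$, depending on the trajectory, such that for every system and every $f\in L^1(Y)$:
\begin{enumerate}
\item[(i)] for every $\lambda>0$,
\begin{equation}\label{e:max}
m\Big(\Big\{y:\sup_{N\ge1}|A_Nf(y)|>\lambda\Big\}\Big)\le\frac C\lambda\,\|f\|_1\,;
\end{equation}
\item[(ii)] for a.e.\ $y$,
$$
\lim_{N\to\infty}A_Nf(y)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}f(T^{dn}y).
$$
\end{enumerate}
\end{theorem}

\begin{remark}
When $X\ge1$, the trajectory is a set of positive density and \eqref{e:max} is immediate from the maximal ergodic theorem. The difficulty lies with walks that can return to a site.
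\end{remark}

\begin{remark}\label{r:norm}
After replacing $X$ by $X/d$ and $T$ by $T^d$, we may assume that
\begin{equation}\label{H}
\E|X|<\infty,\qquad \E X>0,\qquad\text{the support of $X$ generates }\Z.
\end{equation}
\end{remark}

Together, Theorems \ref{t:old2} and \ref{t:main} extend the dichotomy of \cite{LPRW} to the endpoint.

\begin{corollary}
Let $0<\E X^2<\infty$. Then $(S_n)$ is almost surely $L^1$-good if and only if $\E X\neq0$.
\end{corollary}

We obtain Theorem \ref{t:main} from a stronger statement, which answers Question~{\bf(iii)}.

\begin{theorem}\label{t:square}
Assume \eqref{H}, and fix integers $N_k$ with $2^k\le N_k<2^{k+1}$, $k\ge0$. Then, almost surely, there is $C<\infty$ such that for every system, every $f\in L^1(Y)$ and every $\lambda>0$,
\begin{equation}\label{e:square}
m\Big(\Big\{y:\Big(\sum_{k\ge0}\big|A_{N_k}f(y)-M_{N_k}f(y)\big|^2\Big)^{1/2}>\lambda\Big\}\Big)\le\frac C\lambda\,\|f\|_1 .
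\end{equation}
\end{theorem}

Both theorems are proved in Section \ref{s:cons}. We use the $L^2$ approach to weak type inequalities, which is due to Fefferman \cite{Fe}, was developed for rough kernels by Christ \cite{Ch1} and by Christ and Rubio de Francia \cite{CR}, and was applied to ergodic averages in \cite{UZ,LaV}. To state the estimate that this approach requires, put
$$
\mu_N=\frac1N\sum_{n=0}^{N-1}\delta_{S_n},\qquad \nu_N=\mu_N-\frac1N\one_{[0,N)} .
$$
All intervals are intervals of integers. For $g\in\ell^1(\Z)$ let $\widehat g(\theta)=\sum_zg(z)e^{iz\theta}$, let $\osc_Ig=\max_{z,z'\in I}|g(z)-g(z')|$, and define
$$
O_j(g)=2^j\,\sup_{h\in\Z}\ \sum_{u\in\Z}\osc_{\,h+[u2^j,(u+1)2^j)}g\qquad(j\ge0).
$$
The probabilistic content of the paper is the next theorem.

\begin{theorem}\label{t:key}
Assume \eqref{H}, and fix $(N_k)$ as in Theorem \ref{t:square}. Then, almost surely, there are $k_0,A<\infty$ and finitely supported even functions $R_k:\Z\to\mathbb R$, $k\ge k_0$, such that
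\begin{equation}\label{e:key}
|\widehat{\nu_{N_k}}|^2\le\widehat{R_k}\qquad\text{and}\qquad O_j(R_k)\le A\,2^{-(k-j)/8}\quad(0\le j\le k).
\end{equation}
\end{theorem}

A first moment provides no rate in the law of large numbers, so we do not try to estimate the scales $k$ one by one. Instead we sum over all of them. The error at resolution $2^j$ is measured by $2^{-j}\E\min(|X|,2^j)^2$, and the sum of these numbers over $j$ is comparable to $\E|X|$.

Our final result gives a negative answer to Question {\bf(iv)}.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item[(i)] Let $0<\alpha<1$ and $\PP(X\ge n)=n^{-\alpha}$ for $n\ge1$, so that $X\geq 1$ has finite moments of all positive orders less than $\alpha$. Then almost surely $(S_n)$ is not $L^1$-good.
\item[(ii)] There is a stationary ergodic sequence of steps with values in $\{0,1\}$ and positive mean whose partial sums are almost surely not $L^1$-good.
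\end{enumerate}
\end{theorem}

Two problems are not resolved here:
\begin{itemize}
\item[\bf(a)] Which walks with $\E|X|=\infty$, or with zero mean and infinite variance, are $L^1$-good? A test case is $\PP(X\ge n)=1/n$.
\item[\bf(b)] Under \eqref{H}, is the $r$-variation of the full sequence $(A_Nf)_{N\ge1}$ of weak type $(1,1)$ for $r>2$?
\end{itemize}

\section{Proof of Theorem \ref{t:key}}
In this section \eqref{H} is in force, and $c,C$ denote positive constants that depend only on the law of $X$. For a real function $g$ on $\Z$ we write
$$
\tau_hg=g(\cdot-h),\qquad \widetilde g(z)=g(-z),\qquad \TV(g)=\sum_z|g(z+1)-g(z)|.
$$
The Fourier transform of $g*\widetilde g$ is $|\widehat g|^2$. The functional $O_j$ is a seminorm, and
\begin{equation}\label{e:TV}
O_j(\widetilde g)=O_j(g)\le2^j\TV(g),\qquad \TV(g*h)\le\TV(g)\,\|h\|_1 .
\end{equation}

For $x\in\Z$ let $\chi_x=\one_{[0,x)}$ if $x\ge0$, and $\chi_x=-\one_{[x,0)}$ if $x<0$. Then $\|\chi_x\|_1=|x|$, and
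\begin{equation}\label{e:chi}
\chi_{x+x'}=\chi_x+\tau_x\chi_{x'},\qquad \|\chi_x(\cdot+t)-\chi_x\|_1=2\min(|x|,t)\quad(t\ge1).
\end{equation}
Fix $k$ and write $N=N_k$. Define
\begin{gather*}
\beta_x=\chi_x\one_{\{|x|\le N\}},\qquad a_k=\E\beta_X,\qquad \xi_i=a_k-\beta_{X_i},\\
W_n=\sum_{i=1}^n\tau_{S_{i-1}}\xi_i,\qquad V_k=\sum_{i=1}^N(\tau_{S_{i-1}}\xi_i)*\widetilde W_{i-1},
\end{gather*}
with $W_0=0$. The dependence of $\beta_x$, $\xi_i$ and $W_n$ on $k$ is suppressed. Note that the walk $S_n$ itself is not truncated. Let $\F_n=\sigma(X_1,\dots,X_n)$. Then $W_n$ is $\F_n$-measurable, while $\xi_i$ has mean zero and is independent of $\F_{i-1}$.

\begin{lemma}\label{l:W}
For all $k$, all $n\ge0$ and all $w\in\Z$ we have $\|W_n(S_n+w)\|_{L^4(\PP)}\le C$.
\end{lemma}

\begin{proof}
Put $X'_l=X_{n+1-l}$ and $S'_l=X_1'+\dots+X_l'$ for $1\le l\le n$, with $S'_0=0$. Then $(S'_l)_{l\le n}$ has the same law as $(S_l)_{l\le n}$, and
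$$
|W_n(S_n+w)|\le\sum_{z}|a_k(z)|\,\#\{1\le l\le n:S'_l=z-w\}+\sum_{l=1}^n\big|\chi_{X'_l}(S'_l+w)\big| .
$$
The $l$-th term of the last sum equals $1$ if
$$
\min(S'_{l-1},S'_l)<-w\le\max(S'_{l-1},S'_l),
$$
and vanishes otherwise. Since $\|a_k\|_1\le\E|X|$, the claim follows from Minkowski's inequality and Lemma \ref{l:cross} of the Appendix.
\end{proof}

Set $\e_j=2^{-j}\,\E\min(|X|,2^j)^2$. Splitting the sum at $2^j=|X|$, we find
\begin{equation}\label{e:eps}
\sum_{j\ge0}\e_j=\E\sum_{j\ge0}\min\big(2^{-j}X^2,2^j\big)\le4\,\E|X| .
\end{equation}

\begin{lemma}\label{l:V}
For $0\le j\le k$ and $z\in\Z$,
$$
\E\,|V_k(z+2^j)-V_k(z)|^4\le C\,4^{k+j}\e_j .
$$
\end{lemma}

\begin{proof}
Let $t=2^j$ and $v=\E\min(|X|,t)^2=t\e_j$. By definition,
$$
V_k(z)=\sum_{i=1}^N\sum_{u\in\Z}\xi_i(u)\,W_{i-1}(S_{i-1}+u-z).
$$
For each fixed $x\in\Z$ consider the $\F_{i-1}$-measurable variable
$$
e_i(x)=\sum_{u\in\Z}\big(\beta_x(u+t)-\beta_x(u)\big)\,W_{i-1}(S_{i-1}+u-z).
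$$
By \eqref{e:chi} and Lemma \ref{l:W},
\begin{equation}\label{e:ei}
\|e_i(x)\|_{L^4(\PP)}\le C\min(|x|,t).
\end{equation}
With $p_x=\PP(X=x)$ we have
$$
V_k(z+t)-V_k(z)=\sum_{i=1}^Nd_i,\qquad d_i=\sum_xp_xe_i(x)-e_i(X_i),
$$
and the $d_i$ are martingale differences for $(\F_i)$. Moreover,
$$
\E[d_i^2\,|\,\F_{i-1}]\le\sum_xp_xe_i(x)^2,\qquad \E d_i^4\le16\sum_xp_x\E e_i(x)^4 .
$$
Hence \eqref{e:ei} gives
$$
\big\|\E[d_i^2\,|\,\F_{i-1}]\big\|_{L^2(\PP)}\le Cv,\qquad \E d_i^4\le C\,\E\min(|X|,t)^4\le Ct^2v .
$$
We now apply the Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bu}, according to which all martingale differences satisfy
$$
\E\Big(\sum_id_i\Big)^4\le C\,\E\Big(\sum_i\E[d_i^2\,|\,\F_{i-1}]\Big)^2+C\sum_i\E d_i^4 .
$$
In our case the right hand side is at most $C(N^2v^2+Nt^2v)$. Since $v\le t\,\E|X|$ and $t\le N$, this is at most $CN^2tv=CN^2t^2\e_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:key}]
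\emph{Step 1: the majorant.} Let $a=\E\chi_X\in\ell^1(\Z)$. Then $\widehat a$ is continuous, $\widehat a(0)=\E X\neq0$, and
$$
\widehat a(\theta)=\frac{1-\E e^{iX\theta}}{1-e^{i\theta}}\qquad(0<|\theta|\le\pi).
$$
The numerator does not vanish, because the support of $X$ generates $\Z$. So $\widehat a$ has no zeros; this observation goes back to the proof of the renewal theorem by Erd\H os, Feller and Pollard \cite{EFP}. Since $\|a-a_k\|_1\le\E[|X|\one_{\{|X|>N_k\}}]\to0$, there is $c\in(0,1]$ such that $|\widehat{a_k}|\ge c$ everywhere for all large $k$.

Let $\Lambda=\E|X|+1$. By the strong law of large numbers, almost surely
\begin{equation}\label{e:event}
\max_{i\le N_k}|X_i|\le N_k\qquad\text{and}\qquad\sum_{i\le N_k}|X_i|\le\Lambda N_k
\end{equation}
for all large $k$. Choose the random index $k_0$ so that \eqref{e:event} and $|\widehat{a_k}|\ge c$ hold for $k\ge k_0$. For such $k$ we have $\beta_{X_i}=\chi_{X_i}$ for all $i\le N=N_k$. By \eqref{e:chi} the functions $\tau_{S_{i-1}}\chi_{X_i}$ add up to $\chi_{S_N}$, and therefore
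$$
N\,a_k*\mu_N=\chi_{S_N}+W_N .
$$
It follows that
$$
|\widehat{\nu_N}|\le(cN)^{-1}\big(|\widehat{\chi_N}|+|\widehat{\chi_{S_N}}|+|\widehat{W_N}|\big).
$$
Thus the first inequality in \eqref{e:key} holds with
$$
R_k=\frac3{(cN)^2}\Big(\chi_N*\widetilde\chi_N+\chi_{S_N}*\widetilde\chi_{S_N}+W_N*\widetilde W_N\Big).
$$
Expanding the last convolution, we obtain
\begin{equation}\label{e:R}
R_k=\frac3{(cN)^2}\big(D_k+V_k+\widetilde V_k\big),
\end{equation}
where
$$
D_k=\chi_N*\widetilde\chi_N+\chi_{S_N}*\widetilde\chi_{S_N}+\sum_{i=1}^N\xi_i*\widetilde\xi_i .
$$

\emph{Step 2: the diagonal part.} We have $\TV(\chi_x)\le2$, $\TV(\xi_i)\le4$ and $\|\xi_i\|_1\le\E|X|+|X_i|$. By \eqref{e:TV} and \eqref{e:event}, $\TV(D_k)\le CN$ for $k\ge k_0$. Hence
\begin{equation}\label{e:D}
O_j(D_k)\le C\,4^k\,2^{-(k-j)} .
\end{equation}

\emph{Step 3: summation over the scales.} Let $B=4(\Lambda+1)$. For all $0\le j\le k$ define
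$$
\Delta_{k,j}=2^{-k}\max\big\{|V_k(z+2^j)-V_k(z)|:\ z\in2^j\Z,\ |z|\le(B+1)2^k\big\}.
$$
The maximum is over at most $C2^{k-j}$ points, so Lemma \ref{l:V} yields $\E\Delta_{k,j}^4\le C2^{-(k-j)}\e_j$. By \eqref{e:eps}, the variable
$$
Z=\sum_{j\ge0}\sum_{k\ge j}2^{(k-j)/2}\Delta_{k,j}^4
$$
satisfies $\E Z\le C\sum_j\e_j<\infty$. Thus $Z$ is almost surely finite, and
\begin{equation}\label{e:Delta}
\Delta_{k,j}\le Z^{1/4}\,2^{-(k-j)/8}\qquad\text{for all }0\le j\le k.
\end{equation}

\emph{Step 4: dyadic chaining.} Let $k\ge k_0$. Each $\xi_i$ is supported in $[-N,N]$, and $|S_i|\le\Lambda N$ for $i\le N$. Therefore $\supp V_k\subset[-B2^k,B2^k]$. Consequently, for $0\le l\le k$,
$$
|V_k(z+2^l)-V_k(z)|\le2^k\Delta_{k,l}\qquad\text{for every }z\in2^l\Z .
$$
For $z\in\Z$ put $z_l=2^l\lfloor z/2^l\rfloor$. Then $z_0=z$ and $z_l-z_{l+1}\in\{0,2^l\}$. If $z,z'$ lie in an interval $I$ of length $2^j\le2^k$, then $|z_j-z'_j|\in\{0,2^j\}$. So by \eqref{e:Delta},
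$$
\osc_IV_k\le2\cdot2^k\sum_{l=0}^j\Delta_{k,l}\le CZ^{1/4}\,2^k\,2^{-(k-j)/8}.
$$
In a partition of $\Z$ into intervals of length $2^j$, at most $C2^{k-j}$ intervals meet $\supp V_k$. Hence
\begin{equation}\label{e:V}
O_j(\widetilde V_k)=O_j(V_k)\le CZ^{1/4}\,4^k\,2^{-(k-j)/8}.
\end{equation}
Now \eqref{e:R}, \eqref{e:D} and \eqref{e:V} give the second inequality in \eqref{e:key}, with $A=C(1+Z^{1/4})$.
\end{proof}

\section{Consequences of Theorem \ref{t:key}}\label{s:cons}

\begin{proof}[Proof of Theorem \ref{t:square}]
Fix a trajectory for which Theorem \ref{t:key} holds and $\sup_{n\ge1}|S_n|/n<\infty$. The kernels $\nu_{N_k}$ have sum zero and $\ell^1$ norm at most $2$. After enlarging $A$, they are supported in $[-A2^k,A2^k]$. So Lemma \ref{l:CZ} applies to them for $k\ge k_0$, with $\delta=1/8$. The finitely many remaining kernels act boundedly on $\ell^1$. Therefore
\begin{equation}\label{e:onZ}
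\#\Big\{h\in\Z:\Big(\sum_{k\ge0}|\nu_{N_k}*g(h)|^2\Big)^{1/2}>\lambda\Big\}\le\frac C\lambda\|g\|_1
\end{equation}
for all $g\in\ell^1(\Z)$, with a constant that depends only on the trajectory and on $(N_k)$.

We pass to a general system by Calder\'on's transference argument \cite{Ca}. Fix $K$, and choose an integer $J$ with $\supp\nu_{N_k}\subset[-J,J]$ for all $k\le K$. Let $E_K$ be the set in \eqref{e:square} with the sum restricted to $k\le K$. For an integer $H\ge1$ put $g_y(h)=f(T^{-h}y)\one_{\{|h|\le H+J\}}$. Then
$$
\nu_{N_k}*g_y(h)=(A_{N_k}f-M_{N_k}f)(T^{-h}y)\qquad(|h|\le H,\ k\le K).
$$
Applying \eqref{e:onZ} to $g_y$ and integrating in $y$, we get
$$
(2H+1)\,m(E_K)\le\frac C\lambda\,(2H+2J+1)\,\|f\|_1 .
$$
Letting $H\to\infty$ and then $K\to\infty$ proves \eqref{e:square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Remark \ref{r:norm} we may assume \eqref{H}, so that $d=1$. We may also assume $f\ge0$. Fix a trajectory for which Theorem \ref{t:square} holds for each of the countably many sequences
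$$
N_k=\lfloor2^{k+r/q}\rfloor,\qquad q,r\in\Z,\quad 0\le r<q.
$$
If $2^{k-1}<N\le2^k$, then $A_Nf\le2A_{2^k}f$. Hence
$$
\sup_NA_Nf\le2\sup_NM_Nf+2\Big(\sum_k|A_{2^k}f-M_{2^k}f|^2\Big)^{1/2},
$$
and \eqref{e:max} follows from \eqref{e:square} and the maximal ergodic theorem.

By Birkhoff's theorem, $M_Nf$ converges a.e.\ to a finite limit $\bar f$. Fix $q$ and let $n_l=\lfloor2^{l/q}\rfloor$. The square functions in \eqref{e:square} are finite a.e., so $A_{n_l}f\to\bar f$ a.e. For $n_l\le N\le n_{l+1}$ we have
$$
\frac{n_l}{n_{l+1}}A_{n_l}f\le A_Nf\le\frac{n_{l+1}}{n_l}A_{n_{l+1}}f .
$$
Thus, almost everywhere,
$$
2^{-1/q}\bar f\le\liminf_NA_Nf\le\limsup_NA_Nf\le2^{1/q}\bar f .
$$
Letting $q\to\infty$ proves (ii).
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}
We use a standard consequence of Sawyer's theorem \cite{Sa} and the Rokhlin lemma, often called the Conze principle (see \cite{RW}): if an integer sequence $(S_n)$ is $L^1$-good, then there is $C<\infty$ such that
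\begin{equation}\label{e:conze}
\lambda\,\#\Big\{z\in\Z:\sup_N|\mu_N*g(z)|>\lambda\Big\}\le C\|g\|_1\qquad(g\in\ell^1(\Z),\ \lambda>0).
\end{equation}
So in both cases it is enough to show that \eqref{e:conze} fails almost surely.

\begin{proof}[Proof of (i)]
Long steps produce the obstruction known from moving averages \cite{BJR}. Fix $K\ge1$. For $n\ge1$ let $n_i=4^in$ and
$$
H=\Big\lceil\Big(\frac{2\cdot4^Kn}{1-\alpha}\Big)^{1/\alpha}\Big\rceil .
$$
Let $F_n$ be the event that there are indices $l_i\in(n_{i-1},2n_{i-1}]$, $1\le i\le K$, such that $X_{l_i}>2H$ for each $i$, and the other steps with index in $(n,n_K]$ have sum at most $H$.

By Markov's inequality, a sum of at most $4^Kn$ steps exceeds $H$ with probability at most
$$
\frac{4^Kn\,\E\min(X,H+1)}{H+1}\le\frac{4^Kn}{(1-\alpha)(H+1)^{\alpha}}\le\frac12 .
$$
Also $\PP(X>2H)=(2H+1)^{-\alpha}\ge c/n$, where $c=c(\alpha,K)>0$. There are at least $n^K$ choices of $(l_i)$, and they give disjoint events. Hence $\PP(F_n)\ge c^K/2$. The events $F_n$ with $n=4^{Kr}$, $r\ge1$, are independent, so almost surely one of them occurs.

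On $F_n$ put $s_i=S_{2n_{i-1}}$. Then $s_{i+1}-s_i>2H$, and $S_l\in[s_i,s_i+H]$ for $n_i/2\le l<n_i$. So $g=\one_{[-H,H]}$ satisfies $\mu_{n_i}*g\ge1/2$ on $[s_i,s_i+H]$, and these $K$ intervals are disjoint. Taking $\lambda=1/4$ in \eqref{e:conze} forces $C\ge K/8$. Since $K$ is arbitrary, \eqref{e:conze} fails almost surely.
\end{proof}

\begin{proof}[Proof of (ii)]
This is a consequence of the theorem of Assani, Buczolich and Mauldin \cite{ABM}: for every invertible ergodic map $U$ of a nonatomic Lebesgue probability space there is an integrable $\varphi\ge0$ such that
\begin{equation}\label{e:ABM}
\sup_{n\ge1}\frac1n\,\#\Big\{k\ge1:\frac{\varphi(U^kx)}k>\frac1n\Big\}=\infty\qquad\text{for a.e.\ }x.
\end{equation}
Build the Kakutani tower over $U$ with height $w=1+\lfloor\varphi\rfloor$. After normalization, this is an ergodic probability preserving system; call its map $\Theta$. Let $X_n(\zeta)=1$ if $\Theta^{n-1}\zeta$ is on the top floor, and $X_n(\zeta)=0$ otherwise. This sequence is stationary and ergodic, with positive mean.

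If $\zeta$ lies above $x$, then the partial sums take each value $k\ge1$ exactly $w(U^kx)$ times. They leave $k$ at a time $N\le\sum_{l=0}^kw(U^lx)\le C_xk$, where $C_x<\infty$ a.e.\ by Birkhoff's theorem. Hence $\sup_N\mu_N(k)\ge\varphi(U^kx)/(C_xk)$. By \eqref{e:ABM}, inequality \eqref{e:conze} fails for $g=\delta_0$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{l:cross}
Assume \eqref{H}. For $z\in\Z$ let
\begin{align*}
L(z)&=\#\{n\ge0:S_n=z\},\\
K(z)&=\#\{n\ge1:\min(S_{n-1},S_n)<z\le\max(S_{n-1},S_n)\}.
\end{align*}
Then $\sup_z\E\big[L(z)^4+K(z)^4\big]<\infty$.
\end{lemma}

\begin{proof}
Let $q=\PP(S_n>0\text{ for all }n\ge1)$. Since $S_n\to+\infty$, almost surely there is a last time at which the walk attains its minimum. So the events $\{S_l>S_n\text{ for all }l>n\}$, $n\ge0$, cover a set of probability one. Each of them has probability $q$, and therefore $q>0$.

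Let $K^+(z)=\#\{n\ge1:S_{n-1}<z\le S_n\}$. By the strong Markov property, after each visit to $z$ and after each time counted by $K^+(z)$, the walk stays above its current position forever with conditional probability $q$. Hence
$$
\PP(L(z)>r)\le(1-q)^r,\qquad\PP(K^+(z)>r)\le(1-q)^r\qquad(r\ge1).
$$
Every downward crossing is followed by an upward one, so $K(z)\le2K^+(z)$.
\end{proof}

The next lemma is the version of the method of \cite{Fe,Ch1,CR} that we need. Only a majorant of $|\widehat{\kappa_k}|^2$ is assumed to be regular.

\begin{lemma}\label{l:CZ}
Let $A\ge1$, $\delta>0$ and $k_0\ge0$. For $k\ge k_0$ let $\kappa_k,R_k$ be finitely supported real functions on $\Z$, with $R_k$ even, such that
$$
\sum_z\kappa_k(z)=0,\qquad\|\kappa_k\|_1\le A,\qquad\supp\kappa_k\subset[-A2^k,A2^k],
$$
$$
|\widehat{\kappa_k}|^2\le\widehat{R_k},\qquad O_j(R_k)\le A2^{-\delta(k-j)}\quad(0\le j\le k).
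$$
Then $Gf=\big(\sum_k|\kappa_k*f|^2\big)^{1/2}$ satisfies
$$
\#\{Gf>\lambda\}\le\frac{C(A,\delta)}\lambda\|f\|_1\qquad(f\in\ell^1(\Z),\ \lambda>0).
$$
\end{lemma}

\begin{proof}
We first show that $G$ is bounded on $\ell^2$. Given $0<|\theta|\le\pi$, choose $j\ge1$ so that $t=2^{j-1}$ satisfies $\pi/2<t|\theta|\le\pi$. Then $|e^{it\theta}-1|\ge1$, and
$$
|\widehat{R_k}(\theta)|\le\|R_k(\cdot+t)-R_k\|_1\le t\sum_{u\in\Z}\osc_{[ut,(u+2)t)}R_k\le O_j(R_k).
$$
In the last step we summed over even and odd $u$ separately. Hence $|\widehat{\kappa_k}(\theta)|^2\le A2^{-\delta(k-j)}$ for $k\ge j$. For $k<j$, the vanishing sum and the support condition give
$$
|\widehat{\kappa_k}(\theta)|\le A^22^k|\theta|\le2\pi A^22^{k-j}.
$$
Thus $\sum_k|\widehat{\kappa_k}(\theta)|^2\le C$, and $\|Gf\|_2\le C\|f\|_2$ by Plancherel's theorem.

Now let $\mathcal Q$ be the family of maximal dyadic intervals $Q\subset\Z$, singletons included, on which the mean of $|f|$ exceeds $\lambda$. Each such mean is at most $2\lambda$, and $\sum_Q|Q|\le\|f\|_1/\lambda$. Let $f_Q$ be the mean of $f$ on $Q$, and put
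$$
b_Q=(f-f_Q)\one_Q,\qquad B_j=\sum_{|Q|=2^j}b_Q,\qquad b=\sum_{j\ge0}B_j,\qquad g=f-b,
$$
with $B_j=0$ for $j<0$. Then
$$
\|g\|_2^2\le2\lambda\|f\|_1,\qquad\|b_Q\|_1\le4\lambda|Q|,\qquad\sum_j\|B_j\|_1\le2\|f\|_1 .
$$
The $\ell^2$ bound gives $\#\{Gg>\lambda/2\}\le C\|f\|_1/\lambda$.

Since $b_Q$ has sum zero, $|R_k*b_Q(z)|\le4\lambda|Q|\osc_{z-Q}R_k$. For fixed $z$, the intervals $z-Q$ with $|Q|=2^j$ belong to one partition of $\Z$ into intervals of length $2^j$. Therefore $\|R_k*B_j\|_\infty\le4\lambda O_j(R_k)$. By Plancherel's theorem, for $0\le j\le k$,
\begin{equation}\label{e:bad}
\|\kappa_k*B_j\|_2^2\le\langle R_k*B_j,B_j\rangle\le4A\lambda\,2^{-\delta(k-j)}\|B_j\|_1 .
\end{equation}

Let $E=\bigcup_{Q\in\mathcal Q}\{z:\dist(z,Q)\le A|Q|\}$, so that $\#E\le3A\|f\|_1/\lambda$. Outside $E$ we have $\kappa_k*B_j=0$ whenever $j\ge k$. By Minkowski's inequality and \eqref{e:bad},
$$
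\|Gb\|_{\ell^2(\Z\setminus E)}\le\sum_{s\ge1}\Big(\sum_k\|\kappa_k*B_{k-s}\|_2^2\Big)^{1/2}\le\sum_{s\ge1}\big(8A\lambda\,2^{-\delta s}\|f\|_1\big)^{1/2}.
$$
Chebyshev's inequality now gives $\#\{z\notin E:Gb(z)>\lambda/2\}\le C\|f\|_1/\lambda$. Since $Gf\le Gg+Gb$, the lemma follows.
\end{proof}

\end{document}
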